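\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\et}{\varepsilon_{\mathsf{Test}}}
\newcommand{\bt}{\beta_{\mathsf{Test}}}
\newcommand{\dedge}{d_{\mathit{edge}}}
\newcommand{\dnode}{d_{\mathit{node}}}
\newcommand{\PB}{\Pi^{\mathrm{BBDS}}}
\newcommand{\PD}{\Pi^{\mathrm{DLL}}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\title{Prefix Cuts:\\ A Short Proof of Stability for Time-Aware Graph Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jain, Smith, and Wagaman showed how to release statistics of a growing graph with node-differential privacy and no promise on its degrees. Their main technical theorem says that two greedy degree-bounding projections are stable on streams with few high-degree nodes. Its hardest case was proved by building a colored, directed graph of differences, pruning it, and analyzing what remains.

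We give a short proof of the whole theorem, with the same constants. Order the high-degree nodes by when they first fill up in \emph{either} of the two executions being compared. The total degree discrepancy on any prefix of this order then pays for all the differing edges that leave the prefix. This one observation gives both of the difficult bounds. We also give short proofs of tightness and of the resulting transformation from degree-restricted privacy to node privacy, the latter with a slightly smaller $\delta$.
\end{abstract}

\section{Introduction}

In a social or contact network, the data of one person is a node together with its edges. Node-differential privacy asks that published statistics hide all of this data. When the network grows and statistics are published at every step (the \emph{continual release} model \cite{DNPR10,CSS11}), the requirement applies to the whole sequence of outputs.

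\paragraph{Background: Degree Bounds and Projections.}
One node of large degree can change a statistic drastically, so the first algorithms for this model \cite{SLMVC18,FHO21} were private only under a promised degree bound $D$. Jain, Smith, and Wagaman \cite{JSW24} removed the promise. They \emph{project} the stream online to one of bounded degree, and run the restricted algorithm on the result. This works if the projection is \emph{stable}, that is, if neighboring streams have nearby projections. They prove stability for streams with at most $\ell$ nodes of degree above $D$, and they test this condition privately as the stream arrives.

\subsection{Our Results}

We reprove the stability theorem of \cite[Theorem 3.3]{JSW24} in full, as Theorem~\ref{thm:stab}. It concerns two projections, $\PB$ and $\PD$, which are stream versions of those of Blocki, Blum, Datta, and Sheffet \cite{BBDS13} and of Day, Li, and Lyu \cite{DLL16}. Table~\ref{tab} lists the bounds.

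\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{(a) $\PB$} & \multicolumn{2}{c}{(b) $\PD$}\\
 & upper & lower & upper & lower\\ \hline
1. edge-to-edge & $3$ & $3$ & $2\ell+1$ & $\ell+1$\\
2. node-to-edge & $D+\ell$ & $D+\ell-1$ & $D+2\ell\sqrt{k}$ & $D+\ell\sqrt{k}/6$\\
3. node-to-node & $2\ell+1$ & $2\ell-1$ & $2\ell+1$ & $\ell+1$
\end{tabular}
\caption{Worst-case distance between the projections of neighboring streams, where $k=\min\{D,\ell\}$. Except in 1(a), the streams have at most $\ell$ nodes of degree above $D$.}
\label{tab}
\end{table}

We then reprove their general transformation \cite[Theorem 4.1]{JSW24}, for the same algorithm and parameters, as Theorem~\ref{thm:transform}. The only outside result we use is the standard privacy guarantee of the sparse vector technique, and the stability proof uses none.

\subsection{Techniques}

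\paragraph{Stability.}
Most of the work in \cite{JSW24} goes into bound 2(b). The edges on which two projections differ are colored, labeled, and oriented by one auxiliary algorithm, and pruned by a second. Three lemmas and five claims then show that few edges were pruned, that the remainder is acyclic, that its topological cuts are small, and hence that it is sparse. Bound 1(b) has a separate argument, which traces alternating paths.

We write down a suitable order of the nodes at the outset. Suppose one execution keeps an edge and the other rejects it. Whichever endpoint filled up first must be full in the rejecting execution, and it is not full in the other. So the edge \emph{shrinks} the discrepancy between that node's two degrees. Summing discrepancies over a prefix of the order bounds the cut at that prefix (Lemma~\ref{lem:cut}). No colors, orientation, pruning, or acyclicity proof is needed. Cutting the order into blocks of size $1$ gives 1(b), and blocks of size $\lceil\sqrt{k}\rceil$ give 2(b). A chain of complete bipartite graphs shows that this count is tight up to a constant factor.

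\paragraph{The Transformation.}
We identify the test statistic of \cite{JSW24} with a shifted $h$-index, which gives its required properties at once. We prove privacy by conditioning on the time at which the test halts. This replaces a hybrid argument with two intermediate algorithms.

\subsection{Related Work}

The theorems and algorithms below are those of \cite{JSW24}, which contains the only earlier proof of the stability theorem that we know. That proof already compares the times at which nodes fill up, and already aims at cuts of size $\min\{D,\ell\}$. Our contribution is the single order and potential that yield these cuts directly. Our treatment of the four easier bounds, including the examples for $\PB$, condenses theirs, and 1(a) goes back to \cite{BBDS13}. The effect of a new node on the degrees in the DLL projection was first studied in \cite{DLL16}.

Passing from small cuts to few edges is a known step in the study of flows. Karger and Levine \cite{KL98} showed that an acyclic flow of value $k$ in a simple unit-capacity graph on $n$ nodes uses $O(n\sqrt{k})$ edges. The count by blocks that we use appears, for flows, in \cite{BSW26}. The $h$-index of a graph and its dynamic maintenance were studied by Eppstein and Spiro \cite{ES12}. Testing a safety condition before releasing an answer is the Propose-Test-Release method of Dwork and Lei \cite{DL09}.

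Later work gives other routes to node privacy, including a reduction to edge privacy by clipping \cite{N2E25} and a randomized projection that is node-stable in a distributional sense \cite{ASSSU26}. We use neither.

\subsection{Organization}

Section~\ref{sec:prelim} gives definitions. Section~\ref{sec:stab} proves the stability bounds, and Section~\ref{sec:transform} derives the transformation. The tightness examples are in Appendix~\ref{sec:tight}.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Graph stream]
A \emph{graph stream} $S$ of length $T$ is a finite simple graph in which every node and edge has an arrival time in $[T]$, and no edge arrives before its endpoints. The prefix $S_{[t]}$ is the part that arrives by time $t$. A \emph{substream} is a subgraph with the same arrival times. A stream is \emph{$(D,\ell)$-bounded} if at most $\ell$ of its nodes have degree above $D$, and \emph{$D$-bounded} if none does.
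\end{definition}

\begin{definition}[Neighbors and distances]
Two streams are \emph{node neighbors} if deleting a node and its edges turns one into the other. They are \emph{edge neighbors} if this is achieved by deleting an edge, an isolated node, or a node of degree one with its edge. The distances $\dnode$ and $\dedge$ count the steps in a shortest chain of neighbors of the respective kind. The same definitions apply to graphs.
\end{definition}

\begin{definition}[Privacy under continual observation]
Write $X\approx_{\eps,\delta}Y$ if $\Pr[X\in E]\le e^{\eps}\Pr[Y\in E]+\delta$ for every event $E$, and likewise with $X$ and $Y$ exchanged. An online algorithm $\cM$ is \emph{$(\eps,\delta)$-node-DP} if its entire output sequences satisfy $\cM(S)\approx_{\eps,\delta}\cM(S')$ for all node neighbors $S,S'$. \emph{Edge-DP} is defined with edge neighbors. The \emph{$D$-restricted} versions require this only when both streams are $D$-bounded.
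\end{definition}

\section{Stability of the Time-Aware Projections}\label{sec:stab}

Nodes carry distinct identifiers. Edges are ordered by arrival time, with ties broken lexicographically by the sorted pair of endpoint identifiers. The upper bounds use only that this order respects time and that neighboring streams order their common edges alike.

\begin{algo}[The projections $\PB_D$ and $\PD_D$ \cite{JSW24}]\label{alg:proj}
Keep every node $v$, and give it a counter $d(v)=0$. Examine the edges in order. Keep $\{u,v\}$ if $d(u)<D$ and $d(v)<D$, and reject it otherwise. Then increment $d(u)$ and $d(v)$ as follows:
\begin{itemize}
\item $\PB_D$ increments them in all cases;
\item $\PD_D$ increments them only if the edge was kept.
\end{itemize}
Whatever is kept retains its arrival time.
\end{algo}

Both projections are online and output a $D$-bounded substream. A rejected edge has an endpoint with at least $D$ earlier edges, so:
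\begin{equation}\label{eq:reject}
\text{an endpoint whose counter causes a rejection has input degree above $D$.}
\end{equation}
In particular, both projections leave $D$-bounded prefixes unchanged.

\begin{theorem}[Stability of the projections]\label{thm:stab}
Let $D\ge1$ and $\ell\ge0$ be integers, let $k=\min\{D,\ell\}$, and let $S,S'$ be streams of length $T$. For $t\in[T]$, put $P=\Pi(S)_{[t]}$ and $P'=\Pi(S')_{[t]}$, where $\Pi$ is (a) $\PB_D$ or (b) $\PD_D$. Except in 1(a), assume that $S_{[t]}$ and $S'_{[t]}$ are $(D,\ell)$-bounded.
\begin{enumerate}
\item For edge neighbors $S,S'$, the distance $\dedge(P,P')$ is at most (a) $3$, (b) $2\ell+1$.
\item For node neighbors $S,S'$, the distance $\dedge(P,P')$ is at most (a) $D+\ell$, (b) $D+2\ell\sqrt{k}$.
\item For node neighbors $S,S'$, the distance $\dnode(P,P')$ is at most $2\ell+1$ in both cases.
\end{enumerate}
Each bound is witnessed by a chain of $D$-bounded streams. In the worst case, 1(a) is exact, 2(a) and 3(a) are tight up to an additive $2$, and the others are tight up to constant factors.
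\end{theorem}

We prove the upper bounds here and tightness in Appendix~\ref{sec:tight}.

\paragraph{Notation for the Proof.}
Projection commutes with taking prefixes, and prefixes of neighbors are equal or neighbors. So we may assume that $t=T$ and that $S$ is a substream of $S'$. Call the nodes and edges of $S$ \emph{old}, and the rest of $S'$ \emph{new}. There is at most one new node. If there is one, we call it $v^+$, and every new edge contains it. Each old node meets at most one new edge. Let
\begin{itemize}
\item $H$ be the set of old nodes with degree above $D$ in $S'$, and $h=|H|$;
\item $N$ be the set of new edges kept in $P'$;
\item $F$ be the set of \emph{flipped} edges: old edges that lie in exactly one of $P$ and $P'$.
\end{itemize}
Then $h\le\ell$ whenever boundedness is assumed. Also $|N|\le1$ for edge neighbors, and $|N|\le D$ for node neighbors. By \eqref{eq:reject}, every flipped edge meets $H$.

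\subsection{Proof of Node-to-Node Stability, and a Reduction to Flipped Edges}

\begin{lemma}\label{lem:chain}
For either projection, $\dedge(P,P')\le |F|+\max\{1,|N|\}$. For node neighbors, $\dnode(P,P')\le 2h+1$. Both bounds are witnessed by chains of $D$-bounded streams.
\end{lemma}

\begin{proof}
For the first bound, delete the flipped edges of $P$, insert the flipped edges of $P'$, and then insert $N$ and $v^+$ (if present). When $N\neq\emptyset$, the node $v^+$ enters in the same step as its first edge.

For the second, flipped edges meet $H$, so $P-H=P'-H-v^+$. Delete the nodes of $H$ from $P$ one at a time. Then insert those of $H\cup\{v^+\}$ one at a time, each with its $P'$-edges to the nodes already present.

All insertions use the arrival times of $S'$. Every stream in either chain is thus a substream of $P$ or of $P'$, and so is $D$-bounded.
\end{proof}

This proves item 3. For items 1 and 2 it remains to bound $|F|$.

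\subsection{Proof of Edge-to-Edge and Node-to-Edge Stability for \texorpdfstring{$\PB$}{BBDS}}

\begin{proof}[Proof of 1(a) and 2(a)]
The projection $\PB_D$ keeps an edge exactly when it is among the first $D$ input edges at both endpoints. In passing from $S$ to $S'$, the position of an old edge at an endpoint rises by $0$ or $1$. A flipped edge must therefore move from position $D$ to position $D+1$ at some endpoint. That endpoint lies in $H$, meets a new edge, and has only one edge in position $D$ in $S$. Hence $|F|\le2$ for edge neighbors and $|F|\le\ell$ for node neighbors. Apply Lemma~\ref{lem:chain}.
\end{proof}

\subsection{Proof of Edge-to-Edge and Node-to-Edge Stability for \texorpdfstring{$\PD$}{DLL}}

Let $r=\sum_{e\in N}|e\cap H|$. For edge neighbors, $r\le2$. For node neighbors, $r\le k$, because the at most $D$ edges of $N$ join $v^+$ to distinct nodes.

\begin{lemma}[Prefix cuts]\label{lem:cut}
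For $\Pi=\PD_D$, the nodes of $H$ can be ordered $v_1,\dots,v_h$ so that, for every $i$, at most $r$ flipped edges have exactly one endpoint in $H_i=\{v_1,\dots,v_i\}$.
\end{lemma}

\begin{proof}
Run the projection on $S$ and $S'$ side by side along the edges of $S'$, letting the run on $S$ idle at new edges. Let $d$ and $d'$ be the counters of the two runs. They never decrease and never exceed $D$. Call $v$ \emph{full} once $\max\{d(v),d'(v)\}=D$. Order $H$ by the step at which its nodes become full. Break ties arbitrarily, and put nodes that never become full last.

Consider the moment just before a flipped edge $e$ is examined, and let $u$ be the earliest node of $e\cap H$ in this order. The run that rejects $e$ has counter $D$ at some endpoint $x$, and $x\in H$ by \eqref{eq:reject}. Since $u$ equals or precedes $x$, the node $u$ is already full. The run that keeps $e$ has a counter below $D$ at $u$, so the rejecting run has counter $D$ there. Thus $e$ raises the smaller of the two counters at $u$, and
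\begin{equation}\label{eq:drop}
\text{examining $e$ decreases $|d(u)-d'(u)|$ by one.}
\end{equation}

Fix $i$ and follow the potential
\[
\Phi=\sum_{v\in H_i}|d(v)-d'(v)|.
\]
The new edges raise $\Phi$ by at most $r$ in total. An old edge leaves $\Phi$ unchanged unless it is flipped and meets $H_i$. In that case its earliest endpoint $u$ lies in $H_i$, and \eqref{eq:drop} applies. If the other endpoint is also in $H_i$, its term rises by at most one, so $\Phi$ does not increase. If the other endpoint is outside $H_i$, then $\Phi$ drops by one. Since $\Phi$ starts at zero and is never negative, this last case occurs at most $r$ times.
\end{proof}

\begin{proof}[Proof of 1(b) and 2(b)]
Fix an integer $s\ge1$, and cut $v_1,\dots,v_h$ into $\lceil h/s\rceil$ consecutive blocks of at most $s$ nodes. At most $h(s-1)/2$ edges lie inside blocks. Every other flipped edge has exactly one endpoint in $H_i$, where $v_i$ ends the first block that the edge meets. By Lemma~\ref{lem:cut} and $h\le\ell$,
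\begin{equation}\label{eq:blocks}
|F|\le r\left\lceil\frac{\ell}{s}\right\rceil+\frac{\ell(s-1)}{2}.
\end{equation}

For edge neighbors, take $s=1$ to get $|F|\le2\ell$.

For node neighbors, $F$ is empty if $\ell=0$. Otherwise take $s=\lceil\sqrt{k}\rceil$. We have $\lceil\ell/s\rceil\le \ell/s+(s-1)/s\le\ell/s+(s-1)/2$ and $r\le k\le\ell$, so \eqref{eq:blocks} gives
\[
|F|\le\frac{k\ell}{s}+\ell(s-1)\le2\ell\sqrt{k}.
\]
In both cases Lemma~\ref{lem:chain} finishes the proof.
\end{proof}

\section{From Restricted Privacy to Node Privacy}\label{sec:transform}

The transformation has parameters $\et>0$, $\beta,\bt\in(0,1]$, and integers $D,T\ge1$. Set
\[
\theta=\frac{8}{\et}\ln\frac1{\bt},\qquad
\ell=\left\lceil\frac{8}{\et}\ln\frac{T}{\beta\bt}\right\rceil,\qquad
D'=D+\ell.
\]
Let $\Dist(G)$ be the node distance from a graph $G$ to the nearest graph with at least $\ell$ nodes of degree above $D'$. We apply $\Dist$ to a stream by forgetting arrival times. We assume $\ell\ge1$. (Otherwise $T=\beta=\bt=1$, $\Dist$ is identically zero, and the privacy and accuracy claims are vacuous.)

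\begin{algo}[The transformation $\cM$ of an online algorithm $\cA$ \cite{JSW24}]\label{alg:transform}
Draw independent $Z\sim\Lap(2/\et)$ and, at each time $t$, $Z_t\sim\Lap(4/\et)$. Let $\sigma=\sigma(S)$ be the first time $t$ with
\[
\Dist(S_{[t]})\le\theta+Z_t-Z,
\]
and let $\sigma=T+1$ if there is none. Run $\cA$ on $\PB_{D'}(S)$ with independent coins. At times $t<\sigma$, release the output of $\cA$. At times $t\ge\sigma$, release $\bot$.
\end{algo}

\begin{theorem}[Privacy, accuracy, and cost of the transformation]\label{thm:transform}
Algorithm~\ref{alg:transform} has the following properties.
\begin{enumerate}
\item \textbf{(Privacy.)} Put $K=D'+\ell$ if $\cA$ is $D'$-restricted $(\eps',\delta')$-edge-DP, or $K=2\ell+1$ if $\cA$ is $D'$-restricted $(\eps',\delta')$-node-DP. Then $\cM$ is $(\eps,\delta)$-node-DP on all streams of length $T$, where
\[
\eps=\et+K\eps',\qquad \delta=e^{\et}\bt+Ke^{K\eps'}\delta'.
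\]
\item \textbf{(Accuracy.)} If $S_{[t]}$ is $D$-bounded, then with probability at least $1-\beta$ the first $t$ outputs of $\cM$ are those of $\cA$ on $S$.
\item \textbf{(Time and space.)} If $S_{[t]}$ has $n$ nodes and $m$ edges, then through time $t$ the algorithm uses $O(n+m+t)$ time and $O(n)$ space beyond that of $\cA$.
\end{enumerate}
\end{theorem}

In \cite{JSW24} the first term of $\delta$ is the larger quantity $(1+e^{\et})e^{\eps}\bt$. As in that paper, lookups, arithmetic, and noise samples have unit cost, and we do not charge for ordering the edges within a time step.

To meet a target $\eps,\delta\in(0,1]$ with $T\ge2$, take $\et=\eps/2$, $\bt=\delta/30$, $\eps'=\eps/(2K)$, and $\delta'=\delta/(2K)$. This suffices because $e^{1/2}(1/30+1/2)<1$. Here $K=\Theta(D+\eps^{-1}\log(T/(\beta\delta)))$ in the edge case and $K=\Theta(\eps^{-1}\log(T/(\beta\delta)))$ in the node case, as in \cite{JSW24}.

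\subsection{Testing for Unsafe Graphs}

Say that an $n$-node graph $G$ \emph{reaches} an integer $i$ if $n\ge D+i+2$ and at least $i$ nodes have degree above $D+i$. Reaching $i$ implies reaching $i-1$, and every sufficiently negative $i$ is reached. Let $g(G)$ be the largest integer that $G$ reaches.

\begin{lemma}\label{lem:dist}
$\Dist(G)=\max\{\ell-g(G),0\}$. In particular, $\Dist(G)\ge\ell$ if $G$ is $D$-bounded.
\end{lemma}

\begin{proof}
For $i\ge1$, the condition on degrees implies the condition on $n$. So $\Dist$ is the distance to the set of graphs with $g\ge\ell$. Deleting a node lowers $n$ by one and each remaining degree by at most one, so it lowers $g$ by $0$ or $1$. Hence $\Dist(G)\ge\ell-g(G)$.

Conversely, suppose $G$ reaches $i$, and add a node adjacent to all others. The new node has degree $n>D+i+1$, and all other degrees rise by one, so the new graph reaches $i+1$. Repeating this gives the matching upper bound. Finally, a $D$-bounded graph does not reach $1$.
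\end{proof}

\subsection{Privacy and Accuracy of the Transformation}

We use the privacy of the sparse vector technique in the following form \cite[Theorem 3.23]{DR14}. Suppose each of the queries $q_1,\dots,q_T$ changes by at most $1$ between neighboring inputs. With $Z$ and $Z_t$ as above and any fixed threshold $\tau$, the first index $t$ with $q_t+Z_t\ge\tau+Z$ (or $T+1$ if there is none) is $(\et,0)$-DP.

The queries $q_t=-\Dist(S_{[t]})$ qualify by the triangle inequality. Taking $\tau=-\theta$ shows that $\sigma$ is $(\et,0)$-node-DP. We also use that $Z_t-Z$ is symmetric and that, for $x\ge0$,
\begin{equation}\label{eq:tail}
\Pr[Z_t-Z\ge x]\le\Pr[Z_t\ge x/2]+\Pr[-Z\ge x/2]\le e^{-\et x/8}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:transform}]
\textbf{Privacy.}
Let $S,S'$ be node neighbors, in either order. Let $t^*$ be the first time at which one of them is not $(D',\ell)$-bounded, or $T+1$ if there is none. If $t^*\le T$, that stream has $\Dist=0$ at time $t^*$. On it, $\sigma>t^*$ requires $Z-Z_{t^*}>\theta$, which has probability at most $\bt$ by \eqref{eq:tail}. Since $\sigma$ is private, in all cases
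\[
\Pr[\sigma(S)>t^*]\le e^{\et}\bt.
\]

Let $Y_t(S)$ consist of the first $t-1$ outputs of $\cA$ on $\PB_{D'}(S)$, followed by $\bot$'s. Then $\cM(S)=Y_\sigma(S)$, and $\sigma$ is independent of the $Y_t(S)$. As $\cA$ is online, we may compute $Y_t$ with all time steps from $t$ onward emptied. For $t\le t^*$, the two streams so truncated are $(D',\ell)$-bounded, and they are equal or node neighbors. By Theorem~\ref{thm:stab}, item 2(a) or 3(a), their projections are joined by a chain of at most $K$ edge steps or node steps, respectively, through $D'$-bounded streams. Applying the guarantee of $\cA$ along the chain gives
\[
Y_t(S)\approx_{K\eps',\,\delta_K}Y_t(S'),\qquad\text{where }\delta_K=Ke^{K\eps'}\delta'\ge\sum_{j=0}^{K-1}e^{j\eps'}\delta'.
\]
For every event $E$, therefore,
\begin{align*}
\Pr[\cM(S)\in E]
&\le\Pr[\sigma(S)>t^*]+\sum_{t\le t^*}\Pr[\sigma(S)=t]\Bigl(e^{K\eps'}\Pr[Y_t(S')\in E]+\delta_K\Bigr)\\
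&\le e^{\et}\bt+\delta_K+e^{\et+K\eps'}\sum_{t\le t^*}\Pr[\sigma(S')=t]\,\Pr[Y_t(S')\in E]\\
&\le\delta+e^{\eps}\Pr[\cM(S')\in E].
\end{align*}

\textbf{Accuracy.}
Through time $t$, the projection changes nothing, and $\Dist\ge\ell$ by Lemma~\ref{lem:dist}. By \eqref{eq:tail} and a union bound, $\Pr[\sigma\le t]\le Te^{-\et(\ell-\theta)/8}\le\beta$.

\textbf{Time and space.}
The projection needs one counter per node and constant time per arrival. For the test, store $n$, the input degrees, and for each $j\ge1$ the number of nodes of degree at least $j$. These take $O(n)$ space, and an edge increments two degrees and two counts. They tell us in constant time whether a given integer is reached. Since $g$ never decreases as the graph grows, we maintain it by incrementing it while $g+1$ is reached. It starts at $-D-2$ and never exceeds $n-D-2$, so there are at most $n$ increments in all. Lemma~\ref{lem:dist} then gives $\Dist$.
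\end{proof}

\appendix

\section{Tightness of the Stability Bounds}\label{sec:tight}

\begin{lemma}\label{lem:tight}
For all $D,T\ge1$ and $\ell\ge0$, each lower bound in Table~\ref{tab} holds for some pair of streams meeting the corresponding hypotheses of Theorem~\ref{thm:stab}.
\end{lemma}

\begin{proof}
In every example, all nodes and edges arrive at time $1$. We use two observations.

First, $\dedge(P,P')$ is at least the number of edges lying in exactly one of $P$ and $P'$. Second, if $S'$ has a new node and $F$ contains $p$ disjoint edges, then $\dnode(P,P')\ge2p+1$. Indeed, any chain of node neighbors must delete or insert an endpoint of each of these edges. Such an endpoint is present at both ends of the chain, so it costs at least two steps. Inserting $v^+$ costs one more.

\textbf{Bound 1(a).}
Let $S$ consist of two disjoint $D$-stars whose centers have the smallest identifiers, and let $S'$ also join the centers. The new edge is examined first and kept, and each star loses its last edge. Three edges differ.

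When $\ell=0$, the projections fix all permitted inputs, and the other bounds follow by deleting an edge or the center of a $D$-star. So assume $\ell\ge1$.

\textbf{Bounds 2(a) and 3(a).}
Let $S$ consist of $\ell-1$ disjoint $D$-stars and $D$ isolated nodes. In $S'$, join the centers and the isolated nodes to a new node $v^+$ with the smallest identifier. Only the centers and $v^+$ can have degree above $D$. Exactly $D$ new edges are kept, and each star loses its last edge. Hence $\dedge\ge D+\ell-1$ and $\dnode\ge2\ell-1$.

\textbf{Bounds 1(b), 2(b), and 3(b).}
Take an integer $s\ge1$ with $s^2\le k$, and let $q=\lfloor(\ell-s^2)/s\rfloor$. Build $S'$ from layers $L_0,\dots,L_{q+2}$, where $L_0=\{v^+\}$, the layer $L_1$ has $s^2$ nodes, and every later layer has $s$ nodes. Join $L_i$ to $L_{i+1}$ by a set $E_i$ of $s^2$ edges:
\begin{itemize}
\item $E_0$ joins $v^+$ to all of $L_1$;
\item $E_1$ gives each node of $L_1$ one edge and each node of $L_2$ exactly $s$ edges;
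\item $E_i$ is complete bipartite for $2\le i\le q+1$.
\end{itemize}
A node in $L_1\cup\dots\cup L_{q+1}$ has the same number $a\in\{1,s\}$ of edges to the previous and the next layer. Attach $D-a$ fresh leaves to it. Attach $D-s^2$ fresh leaves to $v^+$, and let $S=S'-v^+$. Only the $s^2+qs\le\ell$ nodes of $L_1\cup\dots\cup L_{q+1}$ have degree above $D$.

Number the leaves first and then the layers in order. The leaf edges are then examined first, and all are kept. They are followed by $E_0,E_1,\dots$ in turn. For $1\le i\le q+1$, if all of $E_{i-1}$ is kept, then $L_i$ has no room left and all of $E_i$ is rejected. If none of $E_{i-1}$ is kept, then both $L_i$ and $L_{i+1}$ have room for all of $E_i$. So $P'$ keeps exactly the $E_i$ with $i$ even, and $P$ keeps exactly those with $i$ odd. Thus $|N|=D$ and
\[
|F|=(q+1)s^2\ge s(\ell-s^2).
\]

For $s=1$, the set $F$ is a path with $\ell$ edges. It contains $\lceil\ell/2\rceil$ disjoint edges, so $\dnode\ge\ell+1$, which is 3(b). Deleting from $S'$ only the single edge of $E_0$, rather than $v^+$, causes the same alternation. This gives edge neighbors with $\dedge\ge\ell+1$, which is 1(b).

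For 2(b), take $s=\lceil\sqrt{k}/3\rceil$. If $s=1$, then $|F|=\ell$. Otherwise $k>9(s-1)^2\ge2s^2$, so $s^2\le\ell/2$. In both cases $|F|\ge s\ell/2\ge\ell\sqrt{k}/6$, and so $\dedge\ge D+\ell\sqrt{k}/6$.
\end{proof}

\end{document}
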